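\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pl}{\partial}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Uniqueness of Extremal Kerr--AdS Black Holes]{Uniqueness and Horizon Geometry of Extremal Kerr--anti-de Sitter Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

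\begin{abstract}
We prove a no-hair theorem for rotating extremal vacuum black holes with cosmological constant $\Lambda\neq0$. For all but countably many horizon areas, an analytic spacetime containing a rotating degenerate Killing horizon with spherical sections agrees near the horizon with extremal Kerr--(anti-)de Sitter or with its near-horizon geometry. No axial symmetry, smallness or asymptotic condition is assumed. For $\Lambda<0$, analyticity can be replaced by smoothness and axial symmetry. Consequently, a stationary asymptotically anti-de Sitter exterior with one such horizon is globally extremal Kerr--AdS, with no assumption on its conformal infinity or on its number of horizons. We also prove the sharp area--angular momentum inequality for $\Lambda<0$.

The uniqueness theorem follows from an exact form of the Teukolsky equation. Its indicial roots at the horizon are generically non-integral, and this forces the full Weyl tensor to be of type D.
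\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The no-hair conjecture predicts that a vacuum black hole in equilibrium belongs to the Kerr family, or to its analogue with a cosmological constant. When $\Lambda=0$, the rotating case is treated by a reduction to harmonic maps; see \cite{HKWX} for the general axisymmetric theorem and \cite{AHMR,CN,FL} for extremal black holes. This reduction is lost when $\Lambda\ne0$. To our knowledge, the published uniqueness theorems for rotating black holes with $\Lambda>0$ require closeness to a known solution \cite{Fa,Hi}. Those for $\Lambda<0$, including the theorems of Harvie and Wang \cite{HW}, concern static black holes, and \cite{HW} also excludes degenerate horizons. Here we treat black holes that are both rotating and degenerate.

The models are the \emph{Kerr--(anti-)de Sitter metrics} \cite{Ca}. In ingoing coordinates, with $\phi\in\R/2\pi\mathbb Z$ and $|y|\le a$, they read
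\begin{equation}\label{kerr}
g=-\frac{Q\,\vartheta^2}{R^2+y^2}+2\,dR\,\vartheta+\frac{R^2+y^2}{P}\,dy^2+\frac{P}{R^2+y^2}\Big(du-\frac{R^2+a^2}{a\Xi}\,d\phi\Big)^2,
\end{equation}
where $\Xi=1+\frac\Lambda3a^2>0$ and
\[
\vartheta=du-\frac{a^2-y^2}{a\Xi}\,d\phi,\quad Q=(R^2+a^2)\big(1-\tfrac\Lambda3R^2\big)-2\fm R,\quad P=(a^2-y^2)\big(1+\tfrac\Lambda3y^2\big).
\]
The metric is \emph{extremal} if $Q$ has a multiple root $r_0>0$. In terms of $b=\Lambda r_0^2/3\in(-\frac13,\frac13)$, the parameters and the area $A$ of the horizon $\{R=r_0\}$ are then given by
\begin{equation}\label{param}
a^2=r_0^2\,\frac{1-3b}{1+b},\quad \fm=r_0\frac{(1-b)^2}{1+b},\quad c:=\tfrac12Q''(r_0)=\frac{1-6b-3b^2}{1+b},\quad \Lambda A=\frac{24\pi b}{1+3b}.
\end{equation}
Thus $\Lambda$ and $A$ determine the extremal solution. If $\Lambda<0$, every $A>0$ occurs, and $c>0$.

\begin{Definition}\label{horizon}
Let $(M^4,g)$ be a smooth spacetime with $\mathrm{Ric}=\Lambda g$. A \textbf{spherical degenerate horizon} is a null hypersurface $\cH=\R\times S$, with $S\cong S^2$, such that
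\begin{enumerate}
\item $\cH$ has a product neighborhood on which the translations in $\R$ are isometries;
\item their generator $K$ is null on $\cH$ and satisfies $\nabla_KK=0$ there.
\end{enumerate}
We allow $\cH$ to be a component of $\pl M$, in which case neighborhoods are one-sided. The horizon is \textbf{rotating} if the area $A$ of $S$ satisfies $\Lambda A\neq4\pi$.
\end{Definition}

The last condition is automatic for $\Lambda<0$. For $\Lambda>0$ it only excludes the round static horizon. Every rotating horizon has the area of one of the models (Proposition \ref{DL}), so it determines the numbers \eqref{param}.

\begin{Definition}\label{res}
Put $\chi=\Lambda a^2/3$ and $p(x)=(1-x^2)(1+\chi x^2)$. Let $L$ be the Friedrichs extension on $L^2(-1,1)$ of
\[
Lu=-(pu')'+\Big(\frac{p'^2}{p}-\frac32p''\Big)u .
\]
The area $A$ is \textbf{resonant} if $c\,(N^2+N-1)$ is an eigenvalue of $L$ for some integer $N\ge1$.
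\end{Definition}

\begin{Theorem}[Rigidity of Rotating Degenerate Horizons]\label{main}
Fix $\Lambda\ne0$. Only countably many areas are resonant, and no area with $c\le0$ is resonant. Let $\cH\subset(M,g)$ be a rotating spherical degenerate horizon whose area is not resonant. Assume one of the following:
\begin{enumerate}
\item[(i)] $g$ is real analytic near $\cH$;
\item[(ii)] $c>0$, and a neighborhood of $\cH$ carries a nontrivial isometric circle action that preserves $\cH$ and $K$.
\end{enumerate}
Then a $K$-invariant neighborhood of $\cH$ is isometric to a neighborhood of the horizon in the extremal Kerr--(anti-)de Sitter metric of area $A$, or in its near-horizon geometry \eqref{g0}.
\end{Theorem}

\begin{Remark}
The theorem has no counterpart for $\Lambda=0$. In that case every integer $N\geq2$ is a resonance.
\end{Remark}

The intrinsic geometry of $\cH$ was determined by Dunajski and Lucietti \cite{DL}, building on \cite{KuL}. Theorem \ref{main} passes from the horizon to the surrounding spacetime. The closest earlier result is due to Katona and Lucietti \cite{KL}, who proved the analytic statement for static, maximally symmetric horizons. First-order transverse deformations were studied by Li and Lucietti \cite{LL} and by Kolanowski \cite{Ko}. Finite determination of the metric near a degenerate horizon is the subject of recent work of Zhou \cite{Zh}.

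The importance of non-integer exponents was recognized by Horowitz, Kolanowski and Santos \cite{HKS}. They computed such exponents from the linearized equations, including on extremal Kerr--AdS, and argued that generic deformations have singular horizons. Our proof turns their observation into a nonlinear uniqueness theorem.

\subsection{Horizon Rigidity and Black Hole Uniqueness}
For $\Lambda<0$, the local theorem determines the whole exterior under a weak condition at infinity.

\begin{Definition}\label{ext}
A \textbf{stationary AdS exterior} is a spacetime $M=\R\times Y$ with $\mathrm{Ric}=\Lambda g$ and $\Lambda<0$, such that
\begin{enumerate}
\item $Y$ is connected, simply connected and non-compact, $\pl Y$ is compact, and the translations in $\R$ are isometries;
\item $g$ is smooth up to $\pl M$ and real analytic in the interior;
\item each component of $\pl M$ is a null hypersurface generated by a Killing field defined near it;
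\item the eigenvalues of the self-dual Weyl operator tend to zero at the infinity of $Y$.
\end{enumerate}
\end{Definition}

Condition (4) holds for a conformally compact end with any boundary metric. Interior analyticity follows from elliptic regularity wherever some Killing field is timelike.

\begin{Theorem}[Uniqueness of Extremal Kerr--AdS]\label{global}
Let $M$ be a stationary AdS exterior. Suppose that one component of $\pl M$ is a spherical degenerate horizon of non-resonant area that satisfies (i) or (ii). Then $M$ is isometric to the region $\{R\ge r_0\}$ of extremal Kerr--AdS.
\end{Theorem}

In particular, such a horizon cannot be in equilibrium with a second black hole. Nor can it occur in an exterior whose conformal boundary is not locally conformally flat.

The same horizons are characterized by a geometric inequality. For stable axisymmetric marginally trapped surfaces, Jaramillo, Reiris and Dain \cite{JRD} proved that $8\pi|J|\le A$ when $\Lambda\ge0$, where $J$ is the Komar angular momentum. Gabach Cl\'ement, Reiris and Simon \cite{GRS} found the sharp form for $\Lambda>0$. The case $\Lambda<0$ was raised as a problem in \cite{GJR}.

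\begin{Theorem}[Area--Angular Momentum Inequality]\label{areaJ}
Let $S$ be an axisymmetric marginally outer trapped sphere that is stable in the sense of \cite{JRD}. Suppose that $\Lambda<0$ and that the matter satisfies the dominant energy condition. Then
\begin{equation}\label{AJ}
|J|\le\frac{A}{8\pi}\sqrt{\Big(1-\frac{\Lambda A}{4\pi}\Big)\Big(1-\frac{\Lambda A}{12\pi}\Big)} .
\end{equation}
Equality holds for the extremal Kerr--AdS horizon, and it forces $S$ to be isometric to that horizon.
\end{Theorem}

\subsection{Further Directions}
We do not settle the uniqueness of \emph{non-extremal} Kerr--AdS, which remains the main problem. Our argument also uses the infinite differentiability of the metric at the horizon, so it does not cover the weakly singular horizons of \cite{HKS}. Finally, we do not know whether Theorem \ref{global} holds at the resonant areas. A proof there would presumably have to use the conformal infinity.

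\subsection{Methods and Structure of the Paper}
Section 2 recalls the near-horizon geometry and constructs a null frame in which only the Weyl components $\Psi_0,\Psi_2,\Psi_4$ survive. Frames of this kind appear in \cite{BBBN}.

In Section 3 we show that, in this frame, $\Psi_0$ and $\Psi_4$ solve homogeneous linear equations exactly. The derivation is Teukolsky's \cite{Te} with the quadratic terms retained; compare \cite{BCJR}. We then compute the indicial operator at the horizon. Section 4 counts the resonances.

Section 5 proves that $\Psi_0=\Psi_4=0$. Rotation removes the non-axisymmetric Taylor coefficients, and non-resonance removes the remaining ones. In case (ii) we finish with the frequency method of Garofalo and Lin \cite{GL}.

In Section 6 we identify the resulting type D metric. Stokes' theorem on $S$ shows that its canonical complex Killing field is real, and Cartan's Jacobi field argument then produces the isometry. Related local characterizations are given in \cite{MS}. Section 7 contains the proofs of Theorems \ref{global} and \ref{areaJ}.

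\begin{Notation}
The metric $g$ has signature $(-,+,+,+)$. We apply the Newman--Penrose formalism \cite{NP} to $-g$, so that $g(\ell,n)=-1$ and $g(m,\bar m)=1$. The derivatives along $\ell,n,m$ are $D,\Delta,\delta$. The spin coefficient usually called $\pi$ is written $\varpi$.
\end{Notation}

\section{Some Preliminaries on Degenerate Horizons}

\subsection{The Near-Horizon Geometry}
In Gaussian null coordinates, $K=\pl_v$, $\cH=\{r=0\}$ and
\[
g=2\,dv\,dr+r^2\mathsf F\,dv^2+2r\,\mathsf h\,dv+\hat g .
\]
Here $\mathsf F,\mathsf h,\hat g$ are a function, a one-form and a metric on $S$, depending smoothly on $r$. Let
\[
\Phi_t(v,r,\cdot)=(v/t,\,tr,\,\cdot),\qquad g_t=\Phi_t^*g .
\]
This family extends smoothly to $t=0$. The \emph{near-horizon geometry} $g_0$ is Einstein and is determined by the data $(\hat g,\mathsf h)$ at $r=0$. These data also determine the rotation form $\omega$, defined by $\nabla_XK=\omega(X)K$ for $X\in T\cH$. It is the pullback of a one-form on $S$.

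\begin{Proposition}[{\cite[Theorem 1.2]{DL}}]\label{DL}
The data of a spherical degenerate horizon are those of an extremal Kerr--(anti-)de Sitter horizon. They are static only for the round sphere with $\Lambda A=4\pi$.
\end{Proposition}

To find the limit of \eqref{kerr}, use the coordinates $r=R-r_0$, $v=u/(r_0^2+a^2)$ and $\varphi=\mathsf L\phi-u$, where $\mathsf L=(r_0^2+a^2)/(a\Xi)$. Put
\[
\zeta_0=r_0+iy,\qquad \Sigma=r_0^2+y^2 .
\]
After dividing the Gaussian coordinate $r$ by $\Sigma$, every rotating horizon therefore has
\begin{equation}\label{g0}
g_0=\Sigma\big(-c\,r^2dv^2+2\,dv\,dr\big)+\frac\Sigma P\,dy^2+\frac P\Sigma\big(d\varphi+2r_0r\,dv\big)^2 .
\end{equation}
The area form of $S$ is $dy\wedge d\varphi$.

In case (ii), we choose an invariant cross-section by averaging. The circle then acts on the factor $S$ alone, and it does so nontrivially. It preserves the horizon data, so it is generated by a multiple of $\pl_\varphi$.

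With $B=\sqrt{P/2\Sigma}$, a null tetrad for $g_0$ is
\begin{equation}\label{tetrad}
\ell=\frac{1}{\sqrt\Sigma}\Big(\pl_v+\frac c2r^2\pl_r-2r_0r\,\pl_\varphi\Big),\qquad n=-\frac{\pl_r}{\sqrt\Sigma},\qquad m=B\,\pl_y+\frac{i}{2B}\,\pl_\varphi .
\end{equation}
Its commutators are
\begin{gather*}
[\Delta,D]=\frac{cr}{\sqrt\Sigma}\Delta-\frac{2ir_0B}{\Sigma}(\delta-\bar\delta),\qquad [\bar\delta,\delta]=-B'(\delta-\bar\delta),\\
[\delta,D]=-\frac{By}\Sigma D,\qquad [\delta,\Delta]=-\frac{By}\Sigma\Delta .
\end{gather*}
Hence the nonzero spin coefficients and Weyl components are
\begin{equation}\label{spin}
\epsilon=\frac{cr}{2\sqrt\Sigma},\qquad \tau=-\varpi=-\frac{iB}{\zeta_0},\qquad \beta=-\alpha=\frac{BP'}{4P}+\frac\tau2,\qquad \Psi_2=-\frac{\fm}{\zeta_0^3}.
\end{equation}
Note that $\fm>0$ by \eqref{param}.

\subsection{The Adapted Frame}

\begin{Lemma}\label{frame}
For $|r|$ small and $t\in[0,1]$, each $g_t$ has a $K$-invariant null tetrad, in which the phase of $m$ is fixed by a choice of oriented orthonormal frame on $S$. It is smooth in $t$ and equals \eqref{tetrad} at $t=0$. Moreover:
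\begin{enumerate}
\item $\Psi_1=\Psi_3=0$;
\item on $\cH$, the vector $\ell$ is parallel to $K$ and $\Psi_2=-\fm/\zeta_0^3$;
\item for $t>0$, the tetrad is $(t^{-1}\Phi_t^*\ell,\ t\,\Phi_t^*n,\ \Phi_t^*m)$, where $(\ell,n,m)$ is the tetrad of $g$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The eigenvalues of the self-dual Weyl operator of $g_t$ at $r$ are those of $g$ at $tr$. On $\cH$ they are therefore those of $g_0$, and one of them is simple by \eqref{spin}. This eigenvalue and its eigenline persist for small $|r|$ and depend smoothly on $t$.

The eigenline of a simple eigenvalue of a complex symmetric operator is not null. So it determines two real null directions $[\ell]$ and $[n]$, and $\Psi_1=\Psi_3=0$ in any tetrad containing them.

At $r=0$, the direction $[\ell]$ for $g_t$ is
\[
[\ell^v\pl_v+t^{-2}\ell^r\pl_r+t^{-1}\ell^A\pl_A],
\]
where $\ell^v,\ell^r,\ell^A$ are the components for $g$. This direction tends to $[\pl_v]$ as $t\to0$. Hence $\ell^r=\ell^A=0$ on $\cH$, which proves (2).

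It follows that, for small $|r|$, the direction $[n]$ is transverse to the level sets of $r$, and the \emph{screen} $\{\ell,n\}^\perp$ projects isomorphically onto $TS$. Normalize $dr(n)=-\Sigma^{-1/2}$. Transfer frames from $(S,\hat g|_{r=0})$ to the screen by the isometric factor in the polar decomposition of this isomorphism. These choices give (3).
\end{proof}

We may thus regard $\Psi_0$ and $\Psi_4$ as $r$-dependent smooth sections of the bundles of spin weight $\pm2$ over $S$. By (3), the component $\Psi_0$ of $g_t$ is $t^{-2}\Psi_0(tr)$. It tends to zero with $t$, so
\begin{equation}\label{order}
\Psi_0=O(r^3).
\end{equation}

\section{An Exact Teukolsky Equation}

\begin{Proposition}\label{teuk}
In any Einstein spacetime and any tetrad with $\Psi_1=\Psi_3=0$, we have $\cT^+\Psi_0=0$ and $\cT^-\Psi_4=0$. Here $V=3\Psi_2-3(\sigma\lambda-\kappa\nu)$ and
\begin{align*}
\cT^+&=(D-4\rho-\bar\rho-3\epsilon+\bar\epsilon)(\Delta-4\gamma+\mu)-(\delta-4\tau+\bar\varpi-\bar\alpha-3\beta)(\bar\delta-4\alpha+\varpi)-V,\\
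\cT^-&=(\Delta+4\mu+\bar\mu+3\gamma-\bar\gamma)(D+4\epsilon-\rho)-(\bar\delta+4\varpi-\bar\tau+\bar\beta+3\alpha)(\delta+4\beta-\tau)-V.
\end{align*}
\end{Proposition}

\begin{proof}
Four of the Bianchi identities reduce to
\begin{gather*}
(\Delta-4\gamma+\mu)\Psi_0=3\sigma\Psi_2,\qquad(\bar\delta-4\alpha+\varpi)\Psi_0=3\kappa\Psi_2,\\
D\Psi_2=3\rho\Psi_2-\lambda\Psi_0,\qquad \delta\Psi_2=3\tau\Psi_2-\nu\Psi_0 .
\end{gather*}
We also use the Ricci identity
\[
(D-\rho-\bar\rho-3\epsilon+\bar\epsilon)\sigma-(\delta-\tau+\bar\varpi-\bar\alpha-3\beta)\kappa=\Psi_0 .
\]
The cosmological constant enters none of these five equations. Apply the two outer factors of $\cT^+$ to the first two equations and subtract. By the other three, the right side becomes $3\Psi_2\Psi_0-3(\sigma\lambda-\kappa\nu)\Psi_0$. This proves the first claim. The second follows by exchanging $\ell\leftrightarrow n$ and $m\leftrightarrow\bar m$.
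\end{proof}

From now on, these operators act on $v$-independent sections. We write $\cT_0^\pm$ for the operators of $g_0$.

\begin{Lemma}\label{normal}
We have $\cT^\pm=\cT_0^\pm+r\,\mathcal R^\pm$. Here $\mathcal R^\pm$ is a second-order operator in $r\pl_r$ and derivatives along $S$, with smooth coefficients and real principal symbol.
\end{Lemma}

\begin{proof}
The operators $\cT^\pm$ are unchanged by a constant boost of the tetrad. By Lemma \ref{frame}(3), the operator of $g_t$ is therefore the pullback of the operator of $g$.

Let $a_j(r)$ be the coefficient of a term containing $\pl_r^j$. The corresponding coefficient for $g_t$ is $t^{-j}a_j(tr)$, and it extends smoothly to $t=0$. Hence $a_j=r^j\tilde a_j$ with $\tilde a_j$ smooth, and $r^j\tilde a_j(0)$ is the coefficient in $\cT_0^\pm$. The principal symbol of $\cT^\pm$ is a real multiple of $g^{-1}$.
\end{proof}

\begin{Proposition}\label{indicial}
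For $\Psi=\zeta_0^{-2}\,r^{N\pm2}e^{ik\varphi}u(y)$, we have
\begin{equation}\label{ind}
-2\Sigma\,\cT_0^\pm\Psi=\zeta_0^{-2}\,r^{N\pm2}e^{ik\varphi}\Big[c(N^2+N-1)-2ir_0k(2N+1)-L_{\pm k}\Big]u,
\end{equation}
where
\[
L_ku=-(Pu')'+\Big(\frac{(P'+k\Sigma)^2}{P}-8ky-\frac32P''\Big)u .
\]
Under the substitution $y=ax$, the operator $L_0$ becomes $L$.
\end{Proposition}

\begin{proof}
Consider $\cT_0^+$ and put $j=N+2$. By \eqref{tetrad} and \eqref{spin}, its first product is $(D-2\epsilon)\Delta$. After multiplication by $-2\Sigma$, this acts as
\[
cj(j-3)-4ir_0kj .
\]
Using $B'/B=P'/2P-y/\Sigma$, the second product equals
\[
B^2\Big(\pl_y-\frac{k\Sigma}P+\frac{5i}{\zeta_0}\Big)\Big(\pl_y+\frac{P'+k\Sigma}P-\frac{i}{\zeta_0}\Big).
\]
Applying it to $\zeta_0^{-2}u$ and multiplying by $2\Sigma\zeta_0^2$ gives
\[
(Pu')'+\Big(P''-\frac{(P'+k\Sigma)^2}P+8ky+6ir_0k+\frac{3iP'}{\zeta_0}+\frac{6P}{\zeta_0^2}\Big)u .
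\]
The term $V$ contributes $6\Sigma\Psi_2$.

The conditions $Q(r_0)=Q'(r_0)=0$ say that
\[
a^2=(1-\chi)r_0^2-\Lambda r_0^4,\qquad \fm=(1-\chi)r_0-\tfrac23\Lambda r_0^3 .
\]
They yield the identity
\[
\frac{3iP'}{\zeta_0}+\frac{6P}{\zeta_0^2}-\frac{6\fm\Sigma}{\zeta_0^3}=-2\Lambda\Sigma=c+\frac12P'' .
\]
Adding the three contributions proves \eqref{ind} for $\cT_0^+$.

For $\cT_0^-$, put $j=N-2$. The first product is $\Delta(D+4\epsilon)$, which contributes $c(j+1)(j+4)-4ir_0k(j+1)$. The second product is the one above with $k$ replaced by $-k$. The sum is again \eqref{ind}.
\end{proof}

\section{The Resonant Set}

\begin{Proposition}\label{count}
The operator $L$ is positive, so no area with $c\le0$ is resonant. The set of resonant values of $b$ is countable.
\end{Proposition}

\begin{proof}
For $|b|<\frac13$, the number $\chi=b(1-3b)/(1+b)$ lies in $(-1,1)$. Put $p_0=1-x^2$. The quadratic form of $L$ is
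\[
q_\chi(u)=\int_{-1}^1 pu'^2+\Big(\frac{p'^2}p-\frac32p''\Big)u^2\,dx .
\]
Its domain consists of the functions with $\int (p_0u'^2+u^2/p_0)\,dx<\infty$, and does not depend on $\chi$. Integration by parts gives
\[
q_\chi(u)=\int_{-1}^1p\Big(u'+\frac{p'u}{4p}\Big)^2+\frac{5}{16}\,\frac{3p'^2-4pp''}{p}\,u^2\,dx .
\]
Since
\[
3p'^2-4pp''=8(1-\chi)p+12(1+\chi)^2x^2,
\]
we obtain $L\ge\frac52(1-\chi)>0$. This proves the first assertion.

The forms $q_\chi$ define a self-adjoint analytic family of type (B) with compact resolvent. Its eigenvalues are therefore given by real analytic functions $E_l(\chi)$ on $(-1,1)$; see \cite[Chapter VII, \S\S3--4]{Ka}. At $\chi=0$, the operator $L+1$ is the associated Legendre operator of order two. We may thus label the eigenvalues so that
\[
E_l(0)=l^2+l-1,\qquad l\ge2 .
\]
If $u$ is the corresponding normalized eigenfunction, then
\[
E_l'(0)=\int_{-1}^1x^2\Big(p_0u'^2+\frac{p_0'^2}{p_0}u^2\Big)+(10x^2-3)u^2\,dx\ \ge\ -3 .
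\]

Now consider the analytic function
\[
f_{l,N}(b)=E_l(\chi(b))-c(b)(N^2+N-1),\qquad |b|<\tfrac13 .
\]
We have $\chi=b+O(b^2)$ and $c=1-7b+O(b^2)$. If $N\ne l$, then $f_{l,N}(0)\ne0$. If $N=l$, then $f_{l,N}'(0)\ge-3+35>0$. In both cases the zeros of $f_{l,N}$ are isolated. The resonant set is the union of these countably many zero sets.
\end{proof}

\section{The Weyl Tensor Near the Horizon}

Throughout this section, the area of $\cH$ is not resonant.

\subsection{Vanishing to Infinite Order}
The first step needs neither (i) nor (ii).

\begin{Proposition}\label{flat}
The components $\Psi_0$ and $\Psi_4$ vanish to infinite order on $\cH$.
\end{Proposition}

\begin{proof}
Suppose that one of them equals $r^j\psi+O(r^{j+1})$ with $\psi\not\equiv0$. Put $N=j-2$ in the case of $\Psi_0$, and $N=j+2$ in the case of $\Psi_4$. By \eqref{order}, $N\ge1$ in both cases.

Proposition \ref{teuk} and Lemma \ref{normal} give $\cT_0^\pm(r^j\psi)=0$. Choose a nonzero Fourier mode $e^{ik\varphi}u(y)$ of $\zeta_0^2\psi$. By \eqref{ind},
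\[
L_{\pm k}u=\big[c(N^2+N-1)-2ir_0k(2N+1)\big]u .
\]
Multiply by $\bar u$, take the imaginary part, and integrate over $(-a,a)$. Since $\psi$ is smooth on $S$, both $u$ and $\sqrt P\,u'$ are bounded. So the boundary term $Pu'\bar u$ vanishes, and
\[
2r_0k(2N+1)\int_{-a}^a|u|^2\,dy=0 .
\]
Hence $k=0$.

A smooth axisymmetric section of spin weight $\pm2$ is $O(P)$ at the poles. Therefore $u$ is an eigenfunction of $L$ with eigenvalue $c(N^2+N-1)$. This contradicts non-resonance.
\end{proof}

\subsection{Unique Continuation}
Consider the cylinder $[0,\infty)_s\times S$, with slices $S_s$ and a Riemannian metric satisfying $|ds|=1$. Assume that this metric differs from a product metric by $O(e^{-s})$, together with its first derivatives. Let $\nabla$ be a unitary connection on a line bundle pulled back from $S$, and let $W$ be a smooth real function on $S$.

\begin{Lemma}\label{ucp}
Let $u$ be a smooth section such that $u$ and $\nabla u$ decay faster than every exponential. Suppose that, for large $s$,
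\begin{gather}
|\nabla^*\nabla u+Wu|\le Ce^{-s}(|u|+|\nabla u|),\label{ineq}\\
\int_{S_s}|\nabla u|^2+W|u|^2\ \ge\ C^{-1}\int_{S_s}|\nabla u|^2+|u|^2 .\label{coer}
\end{gather}
Then $u=0$ for large $s$.
\end{Lemma}

\begin{proof}
Let $Z$ be the gradient of $s$, and write $\|\cdot\|$ for the norm of $L^2(S_s)$. Put $f=-\nabla^*\nabla u-Wu$ and
\[
H=\|u\|^2,\qquad I=-\Re\int_{S_s}\bar u\,\nabla_Zu,\qquad E=\int_{[s,\infty)\times S}|\nabla u|^2+W|u|^2 .
\]
Green's formula and \eqref{ineq}--\eqref{coer} give
\[
I=E+\Re\int_{[s,\infty)\times S}\bar uf=(1+O(e^{-s}))E .
\]
If the conclusion fails, then $E$, $I$ and $H$ are therefore positive for all large $s$.

The Hessian of $s$, the function $Z(W)$, and the contraction of $Z$ with the curvature of $\nabla$ are all $O(e^{-s})$. Consequently the vector field
\[
(|\nabla u|^2+W|u|^2)Z-2\Re\big(\overline{\nabla_Zu}\,\nabla u\big)
\]
has divergence $O(e^{-s})(|u|^2+|\nabla u|^2)$. Integrating it gives
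\[
-E'=2\|\nabla_Zu\|^2+O(e^{-s})E .
\]
With \eqref{coer}, this implies $\|u\|^2+\|\nabla u\|^2\le C(\|\nabla_Zu\|^2+I)$. Hence
\[
I'\le-2\|\nabla_Zu\|^2+Ce^{-s}\Big(I+\|u\|\,\|\nabla_Zu\|+\|u\|\sqrt I\Big),\qquad H'=-2I+O(e^{-s})H .
\]

Set $\mathcal F=I/H$ and $q=\|u\|\,\|\nabla_Zu\|/I\ge1$. Then
\[
(\log\mathcal F)'\le-2\mathcal F(q^2-1)+Ce^{-s}\big(1+q+\mathcal F^{-1/2}\big).
\]
When $\mathcal F\ge1$ and $s$ is large, the right side is at most $3Ce^{-s}$. Thus $\mathcal F$ is bounded, and $H$ decays at most exponentially. This is a contradiction.
\end{proof}

\begin{Theorem}\label{typeD}
Under (i) or (ii), $\Psi_0=\Psi_4=0$ on a $K$-invariant neighborhood of $\cH$.
\end{Theorem}

\begin{proof}
In case (i), the simple eigenvalue and its eigenline are analytic, so the tetrad can be chosen analytic near each point. The claim then follows from Proposition \ref{flat}.

In case (ii), both components are axisymmetric. On either side of $\cH$, put $s=-\log|r|$ and write the component as $\zeta_0^{-2}|r|^{\pm2-1/2}u$. By Lemma \ref{normal} and \eqref{ind} with $k=0$,
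\begin{equation}\label{cyl}
\pl_s^2u-\Big(c^{-1}L_0+\frac54\Big)u=e^{-s}\mathcal Ru,
\end{equation}
where $\mathcal R$ has the properties listed in Lemma \ref{normal}.

The metric $h=dy^2/P+P\,d\phi'^2$ is smooth on $S$ when $\phi'$ is a suitable multiple of $\varphi$. On axisymmetric sections of spin weight $\pm2$, its connection Laplacian is $-\pl_yP\pl_y+P'^2/P$. So we may replace $L_0$ in \eqref{cyl} by $\nabla_h^*\nabla_h-\frac32P''$.

Since $c>0$, the resulting equation on the cylinder is elliptic for large $s$, with real principal symbol. Divide it by the coefficient of $\pl_s^2$. Its principal symbol then defines a metric with $|ds|=1$, asymptotic to $ds^2+c\,h$, and \eqref{ineq} holds with
\[
W=\frac54-\frac{3P''}{2c}.
\]
The positivity of $L_0$ and the boundedness of $W$ give \eqref{coer} for large $s$. Proposition \ref{flat} gives the required decay. Lemma \ref{ucp} completes the proof.
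\end{proof}

\section{Proof of Theorem \ref{main}}

The assertions about resonance were proved in Proposition \ref{count}. By Theorem \ref{typeD}, the metric is of type D near $\cH$. Define $\zeta$ by
\[
\Psi_2=-\fm/\zeta^3,\qquad \zeta|_\cH=\zeta_0 .
\]
Let $\cU$ be the complex endomorphism that equals $1$ on $\ell,m$ and $-1$ on $n,\bar m$. Put
\begin{equation}\label{xi}
\cZ=\zeta\,\cU,\qquad \xi=n(\zeta)\,\ell-\ell(\zeta)\,n-\bar m(\zeta)\,m+m(\zeta)\,\bar m .
\end{equation}
Then $\cZ$ is a self-dual two-form with $\cZ^2=\zeta^2\,\mathrm{Id}$. Both objects are constructed from the curvature, so every Killing field preserves them. We use the following classical facts \cite{WP,HS,PR}.

\begin{Lemma}\label{KS}
In a type D Einstein spacetime, $\cZ$ corresponds to a Killing spinor. That is, $\nabla_X\cZ$ is a universal multiple of the self-dual part of $X\wedge\xi$. The complex vector field $\xi$ is Killing. The self-dual part of $\nabla\xi$ is $(c_1\Psi_2+c_2\Lambda)\cZ$, with universal constants $c_1,c_2$.
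\end{Lemma}

\subsection{Reality of the Killing Field}
Boost the tetrad along $\cH$ so that $\ell=K$. Let $\theta$ be the restriction of $-g(n,\cdot)$ to $\cH$. It is $K$-invariant, its kernel is the screen, and $\theta(K)=1$. So $d\theta$ descends to an exact two-form on $S$. The function $F=n(\zeta)$ also descends to $S$.

\begin{Proposition}\label{real}
The field $\xi$ is real. There is a constant $C\in\R$ such that
\[
F=C/\Sigma,\qquad d\theta=F'(y)\,dy\wedge d\varphi .
\]
\end{Proposition}

\begin{proof}
On $\cH$ we have $\ell(\zeta)=0$ and $m(\zeta)=\bar m(\zeta)=iB$. Therefore
\begin{equation}\label{xiH}
\xi=FK+X_\varphi,
\end{equation}
where the real vector $X_\varphi=-iB(m-\bar m)$ is the lift of $\pl_\varphi$ to $\ker\theta$.

The commutator $[\bar\delta,\delta]$ gives $d\theta(m,\bar m)=\bar\mu-\mu$. The Bianchi identity $\Delta\Psi_2=-3\mu\Psi_2$ gives $\mu=F/\zeta_0$. Since $(dy\wedge d\varphi)(m,\bar m)=-i$, we obtain
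\begin{equation}\label{twist}
d\theta=2\Im(F/\zeta_0)\,dy\wedge d\varphi .
\end{equation}

Write $\xi=\xi_1+i\xi_2$ and $F=F_1+iF_2$. Each $\xi_j$ is a Killing field that is tangent to $\cH$ and commutes with $K$. It preserves the principal null directions, and hence it preserves $\theta$. Cartan's formula gives
\[
dF_j=d(\theta(\xi_j))=-\iota_{\xi_j}d\theta .
\]
By \eqref{xiH} and \eqref{twist}, $F_2$ is constant and $dF_1=2\Im(F/\zeta_0)\,dy$. Thus $F_1$ depends only on $y$, and
\[
(\Sigma F_1)'=2r_0F_2,\qquad d\theta=F_1'\,dy\wedge d\varphi .
\]

Stokes' theorem on $S$ gives $F_1(a)=F_1(-a)$. As $\Sigma$ is even, integration over $[-a,a]$ shows that $F_2=0$. Hence $\Sigma F_1$ is constant.

Finally, $\xi_2=F_2K$ vanishes on $\cH$. A Killing field that vanishes on a hypersurface vanishes identically, because its derivative there is skew and has rank at most one.
\end{proof}

\subsection{Construction of the Isometry}
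Proposition \ref{real} used only that the metric is of type D, so it applies to both models. For the near-horizon geometry, $C=0$. For \eqref{kerr}, $\zeta=R+iy$ and $n$ is parallel to $\pl_R$, so $C\ne0$. Multiplying the generator by a nonzero constant leaves the horizon data unchanged and divides $C$ by that constant.

We can therefore choose a model $(\tilde M,\tilde g,\tilde\cH,\tilde K)$ with the same horizon data and the same constant $C$ as $g$. Then $\tilde F=F$ and $d\tilde\theta=d\theta$. Since $S$ is simply connected, a shift of $v$ by a function on $S$ gives a diffeomorphism $\iota:\cH\to\tilde\cH$ over the identity of $S$ with
\[
\iota_*K=\tilde K,\qquad \iota^*\tilde\theta=\theta .
\]

For $x\in\cH$, extend $d\iota$ to a linear isometry $I_x:T_xM\to T_{\iota(x)}\tilde M$ by setting $I_xn=\tilde n$. It matches the tetrads, and by \eqref{xiH} it carries $(\cZ,\xi)$ to $(\tilde\cZ,\tilde\xi)$. We claim that
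\begin{equation}\label{dn}
I_x(\nabla_Xn)=\tilde\nabla_{I_xX}\tilde n\qquad\text{for }X\in T_x\cH .
\end{equation}
Indeed, $g(\nabla_Xn,n)=0$ and $g(\nabla_Xn,K)=\omega(X)$, and $\omega$ is the same for both metrics. Differentiating $\cU n=-n$ gives
\[
(\cU+1)\nabla_Xn=-(\nabla_X\cU)n .
\]
This determines the screen components of the real vector $\nabla_Xn$ from $\nabla\cU$. By Lemma \ref{KS}, $\nabla\cU$ is determined by $(\cZ,\xi)$. This proves \eqref{dn}.

Now define
\[
\Theta(\exp_x sn)=\widetilde{\exp}_{\iota(x)}\,s\tilde n .
\]
For small $s$, this is a $K$-equivariant diffeomorphism between neighborhoods of the two horizons.

Because $\xi$ is real, $\nabla\xi$ is determined by its self-dual part. Also, $\zeta$ is the square root with positive real part of the scalar $\cZ^2$, and $\Psi_2=-\fm/\zeta^3$. By Lemma \ref{KS}, the components of $(\cZ,\xi)$ in a parallel frame along a geodesic therefore solve a closed system of ordinary differential equations. The system is the same for $g$ and $\tilde g$.

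So these components agree along corresponding geodesics, in parallel frames matched by $I_x$. The curvature tensor is an algebraic function of $\cZ$, $\fm$ and $\Lambda$, so its components agree too.

By \eqref{dn}, the Jacobi fields with initial data $(X,\nabla_Xn)$ and $(I_xX,\tilde\nabla_{I_xX}\tilde n)$ then have the same components. Hence $d\Theta$ is the composition of $I_x$ with two parallel transports. Thus $\Theta$ is an isometry. \qed

\section{Applications}

\subsection{Proof of Theorem \ref{global}}
Let $\cH$ be the given component of $\pl M$, and let $T$ generate the translations of $M=\R\times Y$. By Theorem \ref{main}, a collar of $\cH$ is isometric to a one-sided collar in one of the models.

\emph{Step 1: continuation of $\cZ$.} The Killing spinor equation is equivalent to parallel transport for a connection constructed from the metric. The interior of $M$ is analytic and simply connected. So $\cZ$ extends to a solution on the whole interior, as in Nomizu's theorem \cite{No}. It extends smoothly to $\pl M$ by parallel transport. It is $T$-invariant near $\cH$, and hence everywhere.

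Thus $\zeta^2$ is a smooth $T$-invariant function on $M$. Let $U_0$ be the component of $\{\zeta^2\notin(-\infty,0]\}$ that contains $\cH$. On $U_0$, write $\zeta=R+iy$ with $R>0$.

The following facts hold in both models, and so they hold on $U_0$ by analytic continuation. The Weyl tensor is of type D with principal form $\cZ/\zeta$. The vector $\nabla y$ lies in the screen, and $\nabla R$ is orthogonal to the screen. Moreover,
\begin{equation}\label{ident}
\Psi_2=-\frac\fm{\zeta^3},\qquad g(\nabla R,\nabla R)=\frac{Q(R)}{|\zeta|^2},\qquad g(\nabla y,\nabla y)=\frac{P(y)}{|\zeta|^2}.
\end{equation}
The screen is spacelike, so $P(y)\ge0$. By connectedness, $|y|\le a$ on $U_0$.

If the model is the near-horizon geometry, then $R\equiv r_0$. In that case $U_0$ is closed, so $U_0=M$, and $|\Psi_2|$ is bounded below. This contradicts Definition \ref{ext}(4). The model is therefore Kerr--AdS.

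\emph{Step 2: the level sets of $R$.} Let $\mathcal I$ be $(r_0,\infty)$ or $(0,r_0)$, according to the side of the model horizon on which the collar lies. Since $\Lambda<0$, the polynomial $Q$ is strictly convex, so $Q>0$ on $\mathcal I$. Let $U$ be the component of $U_0\cap\{R\in\mathcal I\}$ that meets the collar.

The map $R:U/T\to\mathcal I$ is proper. Indeed, the preimage in $U$ of a compact interval is closed in $M$, and $|\Psi_2|$ is bounded below on it.

By \eqref{ident}, the vector field
\[
\mathcal V=\frac{\nabla R}{g(\nabla R,\nabla R)}
\]
is smooth and $T$-invariant on $U$. Any Killing generator of a boundary component annihilates the curvature invariant $R$. So $\mathcal V$ is tangent to $\pl M$. Its flow therefore identifies $U$ with the product of $\mathcal I$ and a level set of $R$. In particular, the level sets are connected.

A closed collar $\{|R-r_0|\le\varepsilon\}$ of $\cH$ is swept out by the principal null field normalized by $n(R)=1$. This field is $T$-invariant and $\cH/T$ is compact, so the collar is closed in $M$. Its level sets are thus both open and closed in the level sets of $U$. Hence, for $R$ near $r_0$, the level sets of $U$ lie entirely in the collar.

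\emph{Step 3: conclusion.} Suppose that $\mathcal I=(0,r_0)$. The function $y$ is constant along $\mathcal V$. On a flow line with $y=0$, the eigenvalue $\Psi_2=-\fm/R^3$ is unbounded. This is impossible, because the Weyl eigenvalues are continuous on $Y$ and decay at infinity. So $\mathcal I=(r_0,\infty)$.

The set $\cH\cup U$ is open. It is also closed, by Step 2 and the continuity of $\zeta^2$ on $M$. Hence $M=\cH\cup U$.

The flows of $\mathcal V$ in $M$ and in the model extend the isometry of the collars to a diffeomorphism from $M$ onto $\{R\ge r_0\}$. This map is analytic in the interior, so it is an isometry. \qed

\subsection{The Area--Angular Momentum Inequality}
\begin{proof}[Proof of Theorem \ref{areaJ}]
Put $z_0=A/4\pi$. In an area coordinate $z\in[-z_0,z_0]$, the metric of $S$ is
\[
\frac{dz^2}{X(z)}+X(z)\,d\phi^2,\qquad X(\pm z_0)=0,\qquad X'(\pm z_0)=\mp2 .
\]
Its Gauss curvature is $-X''/2$. Let $w$ be the normal connection form evaluated on $\pl_\phi$, so that $J=\frac14\int w\,dz$.

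By \cite[Lemma 1]{JRD} and the dominant energy condition, every smooth axisymmetric function $f$ satisfies
\begin{equation}\label{stab}
\int_{-z_0}^{z_0}Xf'^2-\Big(\frac{X''}2+\frac{w^2}X+\Lambda\Big)f^2\,dz\ \ge\ 0 .
\end{equation}
Take $f^2=\Gamma:=1+k^2z^2$, where
\[
k^2z_0^2=\frac{1-\Lambda z_0}{1-\Lambda z_0/3},\qquad k>0 .
\]
We have $f'^2-\frac12\Gamma''=-k^2/\Gamma$. Two integrations by parts turn \eqref{stab} into
\[
2\Gamma(z_0)-\Lambda\int\Gamma\,dz\ \ge\ \int\Big(\frac{k^2X}\Gamma+\frac{\Gamma w^2}X\Big)dz\ \ge\ 2k\int|w|\,dz\ \ge\ 8k|J| .
\]
By the choice of $k$, the left side equals $4(1-\Lambda z_0)$. This proves \eqref{AJ}. For extremal Kerr--AdS we have $J=\fm a/\Xi^2$, and \eqref{param} gives equality.

Conversely, suppose that equality holds. Then $|w|=kX/\Gamma$, and $f$ minimizes the left side of \eqref{stab}. Since $f''=k^2/f^3$, the Euler--Lagrange equation becomes
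\[
(\Gamma X')'+\frac{4k^2X}\Gamma=-2\Lambda\Gamma .
\]
This equation has exactly one solution with $X(z_0)=0$ and $X'(z_0)=-2$.

For the extremal horizon of area $A$, we have $z=\mathsf Ly$, $X=\mathsf L^2P/\Sigma$ and $\Gamma=\Sigma/r_0^2$. It provides that solution, because
\[
\Big(\Sigma\Big(\frac P\Sigma\Big)'\Big)'+\frac{4r_0^2P}{\Sigma^2}=P''-\frac{2(yP'-P)}\Sigma=-2\Lambda\Sigma .
\]
Hence $S$ is isometric to this horizon.
\end{proof}

\end{document}
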